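# Sphere intersection graphs: optimal fractional treewidth-fragility and exact asymptotic dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen both main theorems of Davies, Georgakopoulos, Hatzel and McCarty on intersection graphs of spheres in $\mathbb R^d$. First, for $d\ge3$, every $K_{t,t}$-free such graph has a random vertex set that contains each vertex with probability at most $1/k$ and whose deletion leaves treewidth $O_d(tk^{d-1})$. This rate is optimal, and the optimal separator bound $O_d(t^{1/d}n^{1-1/d})$ is a special case. Second, intersection graphs of spheres, of balls, and of convex bodies of bounded aspect ratio in $\mathbb R^d$ have asymptotic dimension exactly $d$. This improves the bound $d+1$ of Liu and Norin, proves a conjecture of Davies et al., and answers a question of Dvořák and Norin.

## 1. Introduction

All graphs are finite, and $d\ge2$. A *sphere graph in $\mathbb R^d$* is the intersection graph of a family of Euclidean $(d-1)$-spheres. A graph is *$K_{t,t}$-free* if it has no $K_{t,t}$ subgraph. A *balanced separator* of an $n$-vertex graph is a vertex set whose deletion leaves components with at most $2n/3$ vertices.

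Write $\operatorname{dist}$ for distance in a graph $G$. The *$G$-diameter* of a vertex set is its diameter in this metric. An *$r$-path* is a sequence of vertices with consecutive distances at most $r$. The *$r$-components* of a vertex set $A$ are the classes of vertices joined by $r$-paths inside $A$. A graph class has *asymptotic dimension at most $p$* if, for every $r$, each graph $G$ in it can be covered by $p+1$ vertex sets whose $r$-components have $G$-diameter bounded independently of $G$.

### Previous results

Davies, Georgakopoulos, Hatzel and McCarty [DGHM] proved two theorems about sphere graphs in $\mathbb R^d$. The $K_{t,t}$-free ones have balanced separators of size $\widetilde O_d(t^{10}n^{1-1/(2d+8)})$, and the whole class has asymptotic dimension at most $2d+2$.

**Separators.** Fox and Tidor [FT] obtained the optimal sizes $O_d(t^{1/d}n^{1-1/d})$ for $K_{t,t}$-free sphere graphs and $O_d(m^{1/d}n^{1-2/d})$ for sphere graphs with $m$ edges. Spalding-Jamieson and Stock [SS] showed that the best constant in the latter bound has order $\sqrt d$.

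A stronger conclusion is *fractional treewidth-fragility*: for each $k$, one can delete a random vertex set, containing each vertex with probability at most $1/k$, so that the remaining treewidth is bounded independently of $n$. Dvořák [D1] conjectured that every hereditary class with strongly sublinear separators has this property. The conjecture is open (see [M]), and the general bound in [D2] is polynomial in $k$ and $\log n$. The property is known for such classes of bounded degree [D1], and for intersection graphs of fat convex bodies with bounded clique number [DGLTU, GMY]. Neither result covers $K_{t,t}$-free sphere graphs, which have unbounded degrees and arbitrarily deep nesting.

**Asymptotic dimension.** Dvořák and Norin [DN] proved the bound $2d+1$ for convex bodies of bounded aspect ratio, and asked whether it can be lowered to $d$. Davies et al. conjectured the value $d$ for spheres. Liu and Norin [LN] proved the bound $d+1$ for both classes, and the case $d=2$ follows from work of Davies [Da]. For $d\ge3$ the gap between $d$ and $d+1$ remained, even for balls.

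### New results

**Theorem 1.** *Let $t,k\ge2$ be integers and let $G$ be a $K_{t,t}$-free sphere graph in $\mathbb R^d$. There is a random set $X\subseteq V(G)$ such that $\Pr[v\in X]\le1/k$ for every vertex $v$ and, for every outcome,*
$$
\operatorname{tw}(G-X)=\begin{cases}O_d(tk^{d-1})&\text{if }d\ge3,\\ O(tk\log k)&\text{if }d=2.\end{cases}
$$
*For $t\ge3$ and $k$ large in terms of $d$, some such graphs require treewidth $\Omega_d(tk^{d-1})$.*

Thus the rate is optimal for $d\ge3$. For $d=2$ we leave a gap of a factor $\log k$.

A graph of treewidth $w$ has a balanced separator of size at most $w+1$. So for $d\ge3$ and *arbitrary* nonnegative vertex costs, $G$ has a balanced separator consisting of a set carrying at most $1/k$ of the total cost and $O_d(tk^{d-1})$ further vertices. Unit costs and $k\approx(n/t)^{1/d}$ give the Fox–Tidor bound $O_d(t^{1/d}n^{1-1/d})$. We use their bound on the number of edges as an input.

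**Theorem 2.** *The class of sphere graphs in $\mathbb R^d$ has asymptotic dimension exactly $d$. So does the class of intersection graphs of each of the following, for any fixed $a\ge1$:*

- *balls in $\mathbb R^d$;*
- *convex bodies in $\mathbb R^d$ of aspect ratio (diameter over width) at most $a$;*
- *connected sets obtained from such bodies by removing subsets of their interiors.*

The last class is the most general one treated in [DGHM]. Liu and Norin show that $d+1$ is attained by the more general "space-filling" families in $\mathbb R^d$, so a proof of Theorem 2 must use more than a packing condition. Our new step is to deform a grid at every scale so that each of its corners lies inside a locally largest object.

### Results used

The upper bounds rely on three published results.

**Fact A** [FT]. A $K_{t,t}$-free sphere graph in $\mathbb R^d$ with $n$ vertices has $O_d(tn)$ edges.

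**Fact B** [ST]. A *bramble* is a family of nonempty connected vertex sets, any two of which intersect or are joined by an edge. If every bramble in $H$ has a hitting set of size at most $w$, then $\operatorname{tw}(H)<w$.

**Fact C** [DN, Lemma 10 of the arXiv version]. There is a function $f$ with the following property. Suppose $\Gamma$ has a tree-decomposition in which every bag induces a graph with a dominating set of size at most $N$. Then $\Gamma$ has a 2-colouring whose monochromatic components have $\Gamma$-diameter at most $f(N)$.

## 2. Geometric preliminaries

We use the maximum norm $|\cdot|$ on $\mathbb R^d$. Let $B(x,s)$ be the closed ball in this norm, and let $\rho(x,K)$ be the distance from a point to a set.

Fix $\alpha\ge1$. Following [DN], call a compact set $K$ of positive diameter *round* if, for all $x\in K$ and $0<s\le\operatorname{diam}K$, the set $K\cap B(x,s)$ contains a ball of radius $s/\alpha$. A convex body of aspect ratio at most $a$ contains a ball of radius proportional to its diameter. Shrinking that ball towards $x$ shows that the body is round for some $\alpha=\alpha(d,a)$.

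We consider two kinds of graphs.

- A *solid graph* is the intersection graph of a family $(K_v)$ of round sets.
- A *shell graph* is the intersection graph of connected sets $(S_v)$ with $\partial K_v\subseteq S_v\subseteq K_v$, where each $K_v$ is round and convex.

All graphs in Theorems 1 and 2 are shell graphs. Put $\delta_v=\operatorname{diam}K_v$. Implicit constants may depend on $d$ and $\alpha$.

**Lemma 3.** *Let $Y\subseteq\mathbb R^d$ have diameter at most $As$. There is a set of at most $(\alpha(A+2)+1)^d$ points that meets every round set of diameter at least $s$ intersecting $Y$.*

*Proof.* Each such round set contains a point of $(s/\alpha)\mathbb Z^d$ within distance $s$ of $Y$. ∎

In a shell graph, write $u\prec v$ if $K_u\subseteq\operatorname{int}K_v$. This is a strict partial order, and $u\prec v$ implies $\delta_u<\delta_v$. For a connected vertex set $W$, the set $S_W=\bigcup_{w\in W}S_w$ is connected. We write $N[v]$ for the closed neighbourhood of $v$, and $N(W)$ for the set of vertices outside $W$ with a neighbour in $W$.

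**Lemma 4.** *In a shell graph the following hold.*

*(a) If $K_u\cap K_v\neq\emptyset$, then $u\in N[v]$, or $u\prec v$, or $v\prec u$.*

*(b) If $W$ is connected and disjoint from $N[v]$, then either $S_W\cap K_v=\emptyset$ or $w\prec v$ for all $w\in W$.*

*(c) If $u\prec v$ and $w\not\prec v$, then $\operatorname{dist}(v,w)\le\operatorname{dist}(u,w)$ and $\operatorname{dist}(u,v)\le\operatorname{dist}(u,w)+1$.*

*Proof.* By convexity, $\partial K_u\subseteq\operatorname{int}K_v$ implies $u\prec v$.

(a) If $u\notin N[v]$, the two boundaries are disjoint. Each is connected, so it lies in the interior or the exterior of the other body. If both lay in the exterior, $K_u\cap K_v$ would be nonempty, compact and open, which is impossible.

(b) The connected set $S_W$ avoids $\partial K_v$.

(c) Let $P$ be a shortest $u$–$w$ path, if one exists. The set $S_P$ meets both $\operatorname{int}K_v$ and its complement, so it meets $\partial K_v\subseteq S_v$. Since $S_u$ avoids $\partial K_v$, some vertex of $P$ other than $u$ lies in $N[v]$. Both inequalities follow. ∎

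## 3. Proof of Theorem 1

**Proposition 5.** *Let $G$ be a shell graph with an orientation of maximum outdegree at most $D$, where $D\ge1$ is an integer. Let $h=2^\ell$ for an integer $\ell\ge1$. There is a random vertex set $X$ with $\Pr[v\in X]\le(4d+2)/h$ for every $v$, such that always*
$$\operatorname{tw}(G-X)=O(Dh^{d-1}+Dh\ell).$$

By Fact A applied to induced subgraphs, a $K_{t,t}$-free sphere graph is $O_d(t)$-degenerate. It therefore has such an orientation with $D=O_d(t)$. Taking $h$ to be the least power of two that is at least $(4d+2)k$ gives the upper bounds in Theorem 1.

Shifted dyadic grids are a standard tool for solid objects [C, EJS, DGLTU], and Fox and Tidor use the neighbourhood of a sphere to separate its inside from its outside. To combine these, we randomly *activate* vertices and delete their in-neighbours. Each active vertex then supplies a separator of size at most $D+1$.

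### 3.1 The random set

Fix a linear order $<$ on $V(G)$ along which $\delta_v$ is nondecreasing. By Lemma 4(a),
$$
\text{if }u<v\text{ and }K_u\cap K_v\ne\emptyset,\text{ then }uv\in E(G)\text{ or }u\prec v.\tag{1}
$$

The *scale* of $v$ is the integer $i$ with $2^{i-1}<\delta_v\le2^i$. By roundness, we can choose a point $p\in K_v\cap(2^i/\alpha)\mathbb Z^d$. Vertices with the same pair $(i,p)$ form a *group*. All bodies of this group contain $p$ and lie in $B(p,2^i)$.

Choose an integer $J$ with $2^J>\operatorname{diam}\bigcup_vK_v$, and choose $\xi$ uniformly from $[0,2^J)^d$. For $j\le J$, let $\mathcal G_j$ be the set of points $x$ for which some coordinate of $x-\xi$ lies in $2^j\mathbb Z$. It divides $\mathbb R^d$ into cubes of side $2^j$.

For a group $F$ with pair $(i,p)$, let $e(F)$ be the largest $e\in\{0,\dots,J-i\}$ such that $\mathcal G_{i+e}$ meets $B(p,2^i)$. The value $e=0$ always qualifies, and for every integer $e\ge0$,
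$$\Pr[e(F)\ge e]\le2d\,2^{-e}.\tag{2}$$

Put $M=Dh\ell$. Apply the following rules, all of which refer to the original graph $G$.

1. For each group $F$, delete all of $F$ if $e(F)\ge\ell$. Otherwise put $n_F=D2^{\ell-e(F)}$, choose $\nu$ uniformly from $\{n_F+1,\dots,2n_F\}$, and activate the $\nu$-th largest member of $F$, if it exists.
2. Independently, activate every vertex with probability $1/(Dh)$. Delete $v$ if $\{w:v\prec w\}$ has at least $M$ members and none of its $M$ least members is activated by this rule.
3. Delete every vertex that has an active out-neighbour.

Let $X$ be the set of deleted vertices and let $H=G-X$.

The ranges $\{n_F+1,\dots,2n_F\}$ for different values of $e(F)$ are disjoint. So a given vertex can be activated by Rule 1 for at most one value $e$. By (2), this has probability at most
$$\frac{2d\,2^{-e}}{D2^{\ell-e}}=\frac{2d}{Dh}.$$
Hence each vertex is active with probability at most $(2d+1)/(Dh)$.

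The three rules therefore delete a given vertex with probabilities at most $2d/h$, $\exp(-\ell)\le1/h$ and $(2d+1)/h$, respectively. This proves the probability bound.

For an active vertex $a$, deleted or not, put $Z_a=N[a]\cap V(H)$. By Rule 3, $|Z_a|\le D+1$.

### 3.2 The treewidth

Fix an outcome and a nonempty bramble $\mathcal B$ in $H$. The connected sets $S_W$, for $W\in\mathcal B$, pairwise intersect. Choose $W_0\in\mathcal B$ minimising $\operatorname{diam}S_{W_0}$, and define $j<J$ by
$$2^j<\operatorname{diam}S_{W_0}\le2^{j+1}.$$
For a vertex set $F$, let $\operatorname{cost}(F)$ be the least size of a vertex set that hits all members of $\mathcal B$ meeting $F$.

**Claim 1.** *If $F$ is a group of scale at most $j$ with $e(F)<\ell$, then $\operatorname{cost}(F)\le3n_F$.*

*Proof.* We may assume $|F|>2n_F$. Then one of the $2n_F$ largest members of $F$, say $a$, is active. Take these members together with $Z_a$. This set has size at most $2n_F+D+1\le3n_F$.

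Suppose $W\in\mathcal B$ avoids it and contains some $v\in F$. Then $v\prec a$ by (1), so $S_W\subseteq K_a$ by Lemma 4(b). Thus $\operatorname{diam}S_W\le2^j$, contradicting the choice of $W_0$. ∎

**Claim 2.** *For every point $p$, the set $F_p=\{v\in V(G):p\in K_v\}$ has cost at most $2M+4D+3$.*

*Proof.* Let $a$ be active. By Lemma 4(b) and pairwise intersection, the sets $S_W$ with $W\in\mathcal B$ and $W\cap Z_a=\emptyset$ either all lie in $K_a$ or all avoid $K_a$. Call $a$ *inward* if they all lie in $K_a$, including when there are no such sets.

Let $b$ be the least inward active vertex of $F_p$, and let $a$ be the greatest active vertex of $F_p$ with $a<b$. If $b$ or $a$ does not exist, treat it as $+\infty$ or $-\infty$ respectively, and take the corresponding set $Z_b$ or $Z_a$ to be empty. Put
$$I=\{v\in F_p\cap V(H):a<v<b\}.$$

Suppose $W\in\mathcal B$ avoids $Z_a\cup Z_b$ and contains $v\in F_p$. If $v\le a$, then $v\prec a$ by (1), although $S_W$ avoids $K_a$. If $v\ge b$, then $b\prec v$, although $\partial K_v\subseteq S_W\subseteq K_b$. Both are impossible, so $v\in I$. Hence $\operatorname{cost}(F_p)\le|I|+2D+2$.

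Each $v\in I$ satisfies $v\prec w$ for fewer than $M$ vertices $w\in I$. Otherwise the $M$ least members of $\{w:v\prec w\}\subseteq F_p$ would lie strictly between $a$ and $b$. None of them would be active, so Rule 2 would have deleted $v$.

Also, $I$ spans at most $D|I|$ edges. By (1), $\binom{|I|}2\le(M+D)|I|$, so $|I|\le2M+2D+1$. ∎

At most $4^d$ closed cubes of $\mathcal G_j$ meet $S_{W_0}$. Let $\Sigma$ be the union of their boundaries. Every $S_W$ meets one of these cubes and has diameter greater than $2^j$, so it meets $\Sigma$. Thus every member of $\mathcal B$ meets
$$Y=\{v\in V(H):S_v\cap\Sigma\ne\emptyset\}.$$

Since $\operatorname{diam}\Sigma=O(2^j)$, Lemma 3 covers the vertices of $Y$ of scale greater than $j$ by $O(1)$ sets $F_p$. By Claim 2, these have total cost $O(Dh\ell)$.

Now let $F$ be a group of scale $j-g$, where $g\ge0$, that meets $Y$. Its lattice point is within $2^{j-g}$ of $\Sigma$, so there are $O(2^{g(d-1)})$ such groups. We have $e(F)\ge g$ because $\Sigma\subseteq\mathcal G_j$, and $e(F)<\ell$ because $F$ has a surviving member. By Claim 1, the total cost of all these groups is
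$$
O\Big(\sum_{g=0}^{\ell-1}2^{g(d-1)}D2^{\ell-g}\Big)=O\Big(Dh\sum_{g=0}^{\ell-1}2^{g(d-2)}\Big).
$$
This is $O(Dh^{d-1})$ for $d\ge3$ and $O(Dh\ell)$ for $d=2$. Hence $\mathcal B$ has a hitting set of size $O(Dh^{d-1}+Dh\ell)$, and Fact B proves Proposition 5. ∎

### 3.3 The lower bound

Let $t\ge3$ and $\tau=\max\{1,\lfloor(t-1)/(2d)\rfloor\}$. Around each point of $\{1,\dots,L\}^d$, where $L\ge2$, place $\tau$ concentric spheres with distinct Euclidean radii in $(0.5,0.6)$.

The resulting graph has $n=\tau L^d$ vertices. Two spheres are adjacent exactly when their centres are adjacent in the grid. The graph is $K_{t,t}$-free: either its maximum degree is below $t$, or it is the grid, which has no $K_{2,3}$.

By the grid isoperimetric inequality [BL], there is $c=c(d)\in(0,0.1)$ such that deleting fewer than $cL^{d-1}$ grid points leaves a component with at least $0.9L^d$ points. Deleting fewer than $c\tau L^{d-1}$ spheres empties fewer than $cL^{d-1}$ grid points, so it leaves a component with more than $0.8n$ vertices. Every balanced separator therefore has size at least $c\tau L^{d-1}$.

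Take $L=\lfloor ck/2\rfloor$. If $\Pr[v\in X]\le1/k$ for all $v$, some outcome has $|X|\le n/k\le c\tau L^{d-1}/2$. For that outcome,
$$\operatorname{tw}(G-X)+1\ge c\tau L^{d-1}/2=\Omega_d(tk^{d-1}).$$
This completes the proof of Theorem 1. ∎

## 4. The asymptotic dimension of solid graphs

**Proposition 6.** *The class of solid graphs has asymptotic dimension at most $d$.*

Fix a solid graph $G$ and an integer $r\ge1$, and put $R=3^{d+1}r$. From now on, *bounded* means bounded in terms of $d,\alpha,r$. A vertex set is *$q$-thin* if its $q$-components have bounded $G$-diameter. We must cover $V(G)$ by $d+1$ sets that are $r$-thin.

As in [DN], we first cover $V(G)$ by $d+1$ tree-like sets, each of which splits into two thin sets. We arrange that the vertices covered only once form a thin set. This lets us discard one part of each split.

### 4.1 Levels

For each vertex $v$, choose $x_v\in K_v$ and put
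$$\sigma(v)=\max\{\delta_u:\operatorname{dist}(u,v)\le R\}.$$
A path of length at most $R$ has at most $2R$ vertices, all within distance $R$ of both ends. Hence
$$\operatorname{dist}(v,w)\le R\ \Longrightarrow\ |x_v-x_w|\le2R\min\{\sigma(v),\sigma(w)\}.\tag{3}$$

**Lemma 7.** *Let $Y\subseteq\mathbb R^d$ have diameter at most $As$, with $A$ bounded. Then $\{v:x_v\in Y,\ \sigma(v)\ge s\}$ is a union of boundedly many sets of $G$-diameter at most $2R+1$.*

*Proof.* From such a vertex $v$, follow a path of length at most $R$ to a set of diameter at least $s$, stopping at the first such set. That set is within distance $Rs$ of $x_v$. By Lemma 3, the sets reached in this way lie in boundedly many cliques. ∎

Put
$$
\eta=\frac1{24R},\qquad\varepsilon=\frac{\eta}{300\alpha},\qquad\Lambda=\frac{700\alpha dR^2}{\varepsilon},\qquad s_k=\Lambda^{3k}\quad(k\in\mathbb Z).
$$
Define the *level* $k=k(v)$ and the *margin* $m(v)$ of $v$ by
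$$\varepsilon s_{k-1}<2R\sigma(v)\le\varepsilon s_k,\qquad m(v)=2R\sigma(v)+6ds_{k-1}.$$
These definitions and the inequality $6ds_{k-1}\le\varepsilon s_k$ give
$$m(v)\le2\varepsilon s_k,\qquad\sigma(v)\le m(v)\le\frac{14dR}{\varepsilon}\,\sigma(v).\tag{4}$$

### 4.2 Corners and cells

**Lemma 8.** *For every $k\in\mathbb Z$ and $z\in\mathbb Z^d$ there are a point $c=c_k(z)$ with $|c-s_kz|\le s_k/4$ and a number $\Delta=\Delta_k(z)\ge0$ such that:*

*(a) either $\Delta=0$, or $B(c,\Delta/\alpha)\subseteq K_u$ for some vertex $u$ with $\delta_u\ge\Delta$;*

*(b) every vertex $w$ satisfies $\min\{\delta_w,\eta s_k/8\}\le2\Delta+\eta\,\rho(c,K_w)$.*

*Proof.* Put
$$g(u)=\min\{\delta_u,\eta s_k/8\}-\eta\,\rho(s_kz,K_u).$$
If $g(u)\le0$ for all $u$, take $c=s_kz$ and $\Delta=0$.

Otherwise let $u$ maximise $g$. Put $\Delta=\min\{\delta_u,\eta s_k/8\}$, and let $y$ be a point of $K_u$ nearest to $s_kz$. Since $g(u)>0$, we have $|y-s_kz|<s_k/8$. By roundness, choose $c$ with $B(c,\Delta/\alpha)\subseteq K_u\cap B(y,\Delta)$. Then $|c-s_kz|\le s_k/4$ and (a) holds.

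For any $w$, the inequality $g(w)\le g(u)$ gives
$$
\min\{\delta_w,\eta s_k/8\}\le\Delta+\eta\big(\rho(s_kz,K_w)-|y-s_kz|\big)\le\Delta+\eta\,\rho(y,K_w).
$$
Since $|y-c|\le\Delta$ and $\eta\le1$, (b) follows. ∎

Call the points $c_k(z)$ the *corners* of level $k$. Distinct corners of level $k$ are at least $s_k/2$ apart. Define
$$\Phi_k(x)=s_kx+\sum_{z\in\mathbb Z^d}\max\{0,1-2|x-z|\}\,\big(c_k(z)-s_kz\big).$$
The summands are $(s_k/2)$-Lipschitz, and each vanishes outside the open cube of radius $1/2$ about $z$. These cubes are disjoint, so the sum is also $(s_k/2)$-Lipschitz. By the contraction principle, $\Phi_k$ is a bijection of $\mathbb R^d$. It satisfies $\Phi_k(z)=c_k(z)$ and
$$\tfrac12s_k|x-y|\le|\Phi_k(x)-\Phi_k(y)|\le\tfrac32s_k|x-y|.\tag{5}$$

For $j\in\{0,\dots,d\}$, the *$j$-cells of level $k$* are the images under $\Phi_k$ of the cubes
$$(j,\dots,j)+(d+1)\big(z+[0,1)^d\big),\qquad z\in\mathbb Z^d.$$
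They partition $\mathbb R^d$ and have diameter at most $3ds_k$. Let
$$U_j=\{v:B(x_v,m(v))\text{ lies in a single $j$-cell of level }k(v)\}.$$
Call a vertex *singular* if it belongs to exactly one $U_j$.

**Lemma 9.** *Every vertex belongs to some $U_j$. If $v$ is singular, then $|x_v-c|\le3m(v)$ for some corner $c$ of level $k(v)$.*

*Proof.* Put $k=k(v)$, $y=\Phi_k^{-1}(x_v)$ and $\theta=2m(v)/s_k<1/2$. By (5), $\Phi_k^{-1}(B(x_v,m(v)))\subseteq B(y,\theta)$.

If $v\notin U_j$, some coordinate of $y$ is therefore within $\theta$ of an integer congruent to $j$ modulo $d+1$. Each of the $d$ coordinates accounts for at most one $j$, which proves the first assertion.

If $v$ is singular, every coordinate accounts for some $j$. So $|y-z|\le\theta$ for some $z\in\mathbb Z^d$, and (5) gives $|x_v-c_k(z)|\le3m(v)$. ∎

We call $c$ *the corner of $v$*. Since $3m(v)\le6\varepsilon s_k<s_k/8$, it is unique, and:

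**(∗)** Singular vertices $v,w$ of level $k$ with $|x_v-x_w|\le s_k/4$ have the same corner. By (3), this applies whenever they have $\operatorname{dist}(v,w)\le R$.

### 4.3 The singular vertices form a thin set

**Lemma 10.** *Let $v$ be singular.*

*(a) If $\operatorname{dist}(v,w)\le R$, then $\sigma(w)\le\Lambda\sigma(v)$.*

*(b) If $v'$ is singular with the same level and corner as $v$, then $\sigma(v)\le\Lambda\sigma(v')$.*

*Proof.* Let $k$ be the level of $v$, let $c$ be its corner, and let $\Delta$ be the associated number. First,
$$\Delta\le3\alpha m(v).\tag{6}$$
Otherwise $x_v\in B(c,\Delta/\alpha)\subseteq K_u$, with $u$ as in Lemma 8(a). Then $u\in N[v]$, so $\Delta\le\delta_u\le\sigma(v)\le m(v)$, a contradiction.

Put $\tau=4\Delta+6\eta m(v)$. By (4) and (6),
$$\tau\le13\alpha m(v)\le26\alpha\varepsilon s_k<\eta s_k/8.$$

We show that $\delta_u\le\tau$ whenever $\operatorname{dist}(v,u)\le2R$, by induction on this distance. On a shortest $v$–$u$ path, the at most $2R$ sets preceding $K_u$ have diameter at most $\tau$. Hence $\rho(c,K_u)\le3m(v)+2R\tau$; this also holds in the base case $u=v$. Lemma 8(b) gives
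$$\min\{\delta_u,\eta s_k/8\}\le2\Delta+3\eta m(v)+2R\eta\tau=\frac\tau2+\frac\tau{12}\le\tau.$$
Since $\tau<\eta s_k/8$, we get $\delta_u\le\tau$.

Consequently $\sigma(w)\le\tau\le13\alpha m(v)$ whenever $\operatorname{dist}(v,w)\le R$. Together with (4), this proves (a).

In particular $\sigma(v)\le\tau$, so
$$m(v)\le2R\tau+6ds_{k-1}=8R\Delta+\tfrac12m(v)+6ds_{k-1}.$$
Now use (6) for $v'$, together with $m(v')\ge6ds_{k-1}$:
$$\sigma(v)\le m(v)\le16R\Delta+12ds_{k-1}\le50\alpha R\,m(v')\le\Lambda\sigma(v').$$
The last step uses (4). This proves (b). ∎

**Lemma 11.** *The set of singular vertices is $R$-thin.*

*Proof.* Let $C$ be an $R$-component of this set. If $k(v)\ge k(w)+2$, then $\sigma(v)>\Lambda^3\sigma(w)$. So by Lemma 10(a), consecutive vertices of an $R$-path in $C$ have levels differing by at most one.

Suppose three levels occur in $C$. Then $C$ contains an $R$-path $v_0,v_1,\dots,v_p,v_{p+1}$, with $p\ge1$, whose levels are $k+1,k,\dots,k,k-1$ for some $k$. By (∗), the vertices $v_1,\dots,v_p$ share a corner. Lemma 10 gives
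$$\sigma(v_0)\le\Lambda\sigma(v_1)\le\Lambda^2\sigma(v_p)\le\Lambda^3\sigma(v_{p+1}),$$
a contradiction.

So if $k$ is the highest level in $C$, only the levels $k$ and $k-1$ can occur. On an $R$-path in $C$, the vertices of any run of level $k-1$ share a corner. By (3), the points $x_v$ of this run and of its neighbours on the path form a set of diameter at most $14\varepsilon s_{k-1}\le s_k/4$.

By (∗), all vertices of level $k$ in $C$ therefore share one corner $c$. Moreover, every $v\in C$ satisfies
$$|x_v-c|\le s_k,\qquad\sigma(v)>\varepsilon s_{k-2}/(2R).$$
By Lemma 7, $C$ is a union of a bounded number $N$ of sets of $G$-diameter at most $2R+1$. Since $C$ is connected by $R$-paths, its $G$-diameter is at most $N(3R+1)$. ∎

### 4.4 Splitting the sets $U_j$

**Lemma 12.** *Let $q\le R$ and let $Z\subseteq U_j$ be $q$-thin. Then $U_j$ has a partition into $q$-thin sets $A,B$ with $Z\subseteq A$. The bounds for $A$ and $B$ depend only on $d,\alpha,r$ and the bound for $Z$.*

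*Proof.* Choose a point in each $j$-cell. The *parent* of a $j$-cell of level $i$ is the $j$-cell of level $i+1$ containing its chosen point. This makes the $j$-cells into a forest. We regard each cell as an ancestor of itself. Summing cell diameters shows that every point of a cell is within distance
$$\sum_{i<k}3ds_i<6ds_{k-1}$$
of some point of its ancestor of level $k$.

For $v\in U_j$, let $Q(v)$ be the $j$-cell of level $k(v)$ containing $x_v$. Suppose that
$$v,w\in U_j,\qquad\operatorname{dist}(v,w)\le R,\qquad k(w)\le k(v).\tag{7}$$
By (3), the ancestor of $Q(w)$ of level $k(v)$ contains a point within distance $2R\sigma(v)+6ds_{k(v)-1}=m(v)$ of $x_v$. Since $v\in U_j$, this ancestor is $Q(v)$.

Let $T_v$ be the union of the forest paths from $Q(v)$ to $Q(w)$, over all $w$ satisfying (7), including $w=v$. Add edges to the finite forest $\bigcup_vT_v$ to obtain a tree $T$. Each $T_v$ is a subtree of $T$, and $T_v\cap T_w\ne\emptyset$ whenever $\operatorname{dist}(v,w)\le R$.

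Suppose a cell $Q$ of level $i$ lies in $T_v$, as witnessed by $w$. Then $k(w)\le i\le k(v)$. Hence $\sigma(v)>\varepsilon s_{i-1}/(2R)$, and by (3),
$$\rho(x_v,Q)\le2R\sigma(w)+6ds_{i-1}\le2\varepsilon s_i.$$
By Lemma 7, each bag $\{v:Q\in T_v\}$ is a union of at most $N$ sets of $G$-diameter at most $2R+1$, with $N$ bounded.

Let $b_0$ bound the $G$-diameters of the $q$-components of $Z$. For $v\in U_j\setminus Z$, form $T'_v$ from $T_v$ by adding every $T_z$ such that $z$ lies in a $q$-component of $Z$ within distance $q$ of $v$. Then $T'_v$ is still a subtree. Every member of the new bag $\{v:Q\in T'_v\}$ is within distance $q+b_0$ of the old bag. So the new bag is a union of at most $N$ sets of $G$-diameter at most
$$b=2R+1+2q+2b_0.$$

Define a graph $\Gamma$ on $U_j\setminus Z$ by joining distinct vertices $v,w$ when $T'_v\cap T'_w\ne\emptyset$ and $\operatorname{dist}(v,w)\le b$. The new bags form a tree-decomposition of $\Gamma$, and each is a union of at most $N$ cliques. By Fact C, $U_j\setminus Z$ has a partition $A',B$ such that all components of $\Gamma[A']$ and $\Gamma[B]$ have $G$-diameter at most $bf(N)$.

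Distinct vertices of $\Gamma$ at $G$-distance at most $q$ are adjacent in $\Gamma$, so $B$ is $q$-thin.

Put $A=A'\cup Z$. On a $q$-path in $A$, two successive members of $A'$ are either within distance $q$ of each other, or both within distance $q$ of one $q$-component of $Z$. In both cases they are equal or adjacent in $\Gamma$. Hence each $q$-component of $A$ has $G$-diameter at most $bf(N)+2(q+b_0)$. ∎

### 4.5 Proof of Proposition 6

Put $r_j=3^{d+1-j}r$, so that $r_0=R$ and $r_{d+1}=r$. Let $Z_0$ be the set of singular vertices. It is $r_0$-thin by Lemma 11.

For $j=0,\dots,d$ in turn, suppose $Z_j$ is $r_j$-thin, and put $q=r_{j+1}=r_j/3$. Let $Z_j^+$ be the set of vertices within distance $q$ of $Z_j$. This set is $q$-thin, because moving each vertex of a $q$-path in $Z_j^+$ by at most $q$ gives a $3q$-path in $Z_j$.

By Lemma 12, partition $U_j$ into $q$-thin sets $A_j,B_j$ with $U_j\cap Z_j^+\subseteq A_j$. The sets $B_j$ and $Z_j$ are more than $q$ apart, so $Z_{j+1}=Z_j\cup B_j$ is $r_{j+1}$-thin.

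The sets $A_0,\dots,A_d$ are $r$-thin. It remains to check that they cover $V(G)$.

- A singular vertex lies in some $U_j$ and in $Z_0\subseteq Z_j$, so it lies in $A_j$.
- Any other vertex lies in $U_i\cap U_j$ for some $i<j$. If it is not in $A_i$, then it is in $B_i\subseteq Z_j$, and hence in $A_j$. ∎

## 5. From solids to shells: proof of Theorem 2

The passage from bodies to their boundaries without increasing the dimension is due to Liu and Norin [LN], in a more general topological setting. For completeness we give a short proof of the case we need. It uses two-colour buffers of the kind found in [BBE, DN].

Let $G$ be a shell graph, which we may assume connected. Fix an integer $r\ge1$ and put $T=2r+1$.

**Decomposition.** Call a nonempty connected vertex set $C$ a *territory* if:

- no vertex $u\in N(C)$ satisfies $u\prec v$ for some $v\in C$;
- $N(C)$ has $G$-diameter at most $2T+6$.

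The set $V(G)$ is a territory. For a territory $C$, let $M_C$ be its set of $\prec$-maximal members, and put
$$L_C=\{v\in C:\operatorname{dist}(v,M_C)\le T\}.$$
The *children* of $C$ are the components of $G[C\setminus L_C]$.

Choose $\mu_C:C\to M_C$ so that $v=\mu_C(v)$ or $v\prec\mu_C(v)$ for each $v$. A child $C'$ avoids $N[u]$ for all $u\in M_C$. By Lemma 4(b), we may therefore take $\mu_C$ to be constant on $C'$; denote its value by $\mu_C(C')$.

By Lemma 4(a), $G[M_C]$ is the solid graph of the bodies indexed by $M_C$. The map $\mu_C$ sends adjacent vertices to equal or adjacent vertices.

No $w\in M_C\cup N(C)$ satisfies $w\prec\mu_C(v)$. So Lemma 4(c) gives
$$\operatorname{dist}(v,\mu_C(v))\le\operatorname{dist}\big(v,M_C\cup N(C)\big)+1\qquad(v\in C).\tag{8}$$
In particular, the set
$$E_C=\{v\in C:\operatorname{dist}(v,N(C))\le2r\}$$
lies in $L_C$. It has bounded $G$-diameter, and is empty when $C=V(G)$.

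We check that each child $C'$ is a territory. Since $E_C\subseteq L_C$, we have $N(C')\subseteq L_C$. Let $u\in N(C')$, and choose $w\in M_C$ with $\operatorname{dist}(u,w)\le T$.

- If $u\prec v$ for some $v\in C'$, then Lemma 4(c) gives $\operatorname{dist}(v,w)\le T$. This contradicts $v\notin L_C$.
- Applying (8) to a neighbour of $u$ in $C'$ gives $\operatorname{dist}(u,\mu_C(C'))\le T+3$. So $N(C')$ has $G$-diameter at most $2T+6$.

Starting from $V(G)$ and repeatedly taking children yields a finite tree of territories whose sets $L_C$ partition $V(G)$.

**Colouring.** For each territory in this tree, Proposition 6 gives a $(d+1)$-colouring $\varphi_C$ of $G[M_C]$ whose monochromatic $r$-components have bounded diameter, all measured in $G[M_C]$. If $C$ has parent $P$, put $a_C=\varphi_P(\mu_P(C))$ and choose a colour $b_C\ne a_C$. Give $v\in L_C$ the colour
$$
\begin{cases}
a_C&\text{if }\operatorname{dist}(v,N(C))\le r,\\
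b_C&\text{if }r<\operatorname{dist}(v,N(C))\le2r,\\
\varphi_C(\mu_C(v))&\text{otherwise.}
\end{cases}
$$

Put $C^\circ=\{v\in C:\operatorname{dist}(v,N(C))>r\}$; for the root this is $V(G)$. If $v\in C^\circ$ and $w\notin C^\circ$ are within distance $r$, then both lie in $E_C$, and they have colours $b_C$ and $a_C$ respectively. So every monochromatic $r$-component is contained in or disjoint from each $C^\circ$. It therefore lies in a single set
$$\Omega_C=C^\circ\setminus\bigcup_{C'\text{ a child of }C}(C')^\circ.$$

Let $v\in\Omega_C\setminus E_C$. Either $v\in L_C$, or $v$ lies in a child $C'$ within distance $r$ of $N(C')$. In both cases $v$ has colour $\varphi_C(\mu_C(v))$ and
$$\operatorname{dist}(v,\mu_C(v))\le T+r+3.$$
Moreover, every path of length at most $r$ starting at $v$ stays in $C$. Thus $\mu_C$ maps monochromatic $r$-paths in $\Omega_C\setminus E_C$ to monochromatic $r$-paths of $G[M_C]$.

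It follows that the monochromatic $r$-components of $\Omega_C\setminus E_C$ have $G$-diameter at most some bounded number $b$. A monochromatic $r$-component of $\Omega_C$ is either one of these or lies within distance $b+r$ of $E_C$. In both cases it has bounded $G$-diameter. Hence shell graphs have asymptotic dimension at most $d$.

**Lower bound.** The spheres, or balls, of Euclidean radius $1/2$ centred at $\{1,\dots,L\}^d$ have the $d$-dimensional grid as their intersection graph. These grids form a class of asymptotic dimension $d$ (see [BBE, DN]), and they belong to every class in Theorem 2. This completes the proof. ∎
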